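\documentclass[]{ws-procs9x6}
\usepackage{slashed}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Unitarity Bounds on the States above the $\Delta(1232)$\\
in Pion Photoproduction on Nucleons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chiral fits to pion photoproduction improve greatly when the $\Delta(1232)$ is included, but a fit at fixed order cannot exclude that heavier states would do as well. We bound the contribution of all states above 1.35 GeV, to all chiral orders and in all charge channels, by the total $\gamma N$ and $\pi N$ cross sections. In the spin-independent amplitude of $\gamma p\to\pi^0p$, at fixed $-t\geq0.016$ GeV$^2$ and photon energies up to 215 MeV, these states supply at most 30\% of the energy dependence given by the $\Delta$. The $\Delta$-less one-loop amplitude, completed by any contact terms compatible with the same cross sections, recovers less than half of it. With a ceiling on the $\pi N$ forward slope these limits become 13\% and one third.
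\end{abstract}

\bodymatter

\section{Introduction}

Pion photoproduction near threshold is a standard test of baryon chiral perturbation theory. With pions and nucleons alone, the neutral channel is reproduced only up to photon energies of about 170 MeV, even at $\mathcal O(p^4)$~\cite{Hornidge,Hilt}. An explicit $\Delta(1232)$ extends this range~\cite{Blin}. In the covariant $\mathcal O(p^3)$ analysis of Refs.~\cite{GN,GNlong}, which reaches 215 MeV, it lowers $\chi^2/\mathrm{d.o.f.}$ from 29.5 to 3.22, almost entirely through $\gamma p\to\pi^0p$. The preference for the $\Delta$ persists when isospin breaking is added~\cite{GNiso}. It also persists with $\Delta$ loops at order $\epsilon^3$~\cite{Rijneveen}, the most complete calculation with this resonance that we know of. All these works compare truncated series, and their truncation errors presuppose that the omitted low energy constants (LECs) are of natural size. They leave open whether heavier states, acting through contact terms of higher order, could take the place of the $\Delta$.

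Here we show that they cannot. We bound the sum of all intermediate states above a total energy of 1.35 GeV, with no chiral expansion and no model for those states. The inputs are analyticity, unitarity and empirical ceilings on forward scattering. We make no new fit. The gain is a statement valid to all orders, together with a strict limit on this part of the truncation error.

The closest earlier work is that of Pasquini, Drechsel and Tiator~\cite{PDT}, who related the LECs to fixed-$t$ dispersion relations~\cite{CGLN}; see also Ref.~\cite{BKM}. They found $\Delta$ dominance, using an isobar model for the absorptive parts and further models for the high energy tails. We replace these models above 1.35 GeV by inequalities. Positivity has been used to constrain the LECs of elastic $\pi N$ scattering~\cite{SYZ}, and bounding an off-diagonal amplitude by two diagonal ones is a familiar idea, see e.g.\ Ref.~\cite{RR}. Our use of the forward slope is in the spirit of Ref.~\cite{MM}. To our knowledge, the resulting bounds for photoproduction are new.

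\section{Theoretical model}

\noindent\textit{Amplitudes.}
Consider $\gamma(k)N(p)\to\pi(q)N'(p')$ to first order in $e$, with nucleon mass $m$ and pion mass $M$. Let $E$ be the laboratory photon energy, and define
\begin{equation}
\begin{gathered}
W=\sqrt s,\qquad Q=\sqrt{-t},\qquad P=\tfrac12(p+p'),\\
\nu=\frac{k\cdot P}{m}=E-\xi,\qquad \xi=\frac{M^2-t}{4m}.
\end{gathered}
\end{equation}
With $\bar uu=2m$, the amplitude is $T=i\bar u'\sum_iA_iM_i\,u$, where~\cite{CGLN,PDT}
\begin{equation}
\begin{aligned}
M_1&=\gamma_5\slashed\epsilon\slashed k, &
M_2&=2\gamma_5(q\cdot\epsilon\,k\cdot P-P\cdot\epsilon\,k\cdot q),\\
M_3&=\gamma_5(\slashed\epsilon\,k\cdot q-\slashed k\,q\cdot\epsilon), &
M_4&=2\gamma_5(\slashed\epsilon\,k\cdot P-\slashed k\,P\cdot\epsilon)-2mM_1 .
\end{aligned}
\end{equation}
In the Breit frame, $p,p'=(E_B,0,0,\mp Q/2)$ and $k=(w,k_x,0,k_z)$, with $E_B^2=m^2-t/4$, $w=m\nu/E_B$ and $k_z=(M^2-t)/2Q$. For $\epsilon^0=0$ and any vector $v$, the spinor matrix elements are
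\begin{equation}
\begin{gathered}
\bar u'\gamma_5u=-Q\sigma_z,\qquad
\bar u'\gamma_5\slashed v\,u=2E_B(\sigma_xv_x+\sigma_yv_y)+2m\sigma_zv_z,\\
\bar u'M_1u=2w\,[m(\sigma_x\epsilon_x+\sigma_y\epsilon_y)+E_B\sigma_z\epsilon_z]-iQk_x\epsilon_y .
\end{gathered}
\end{equation}
The polarizations $\vec\epsilon_\perp=\hat y$ and $\vec\epsilon_\parallel=(k_z,0,-k_x)/w$ then give
\begin{equation}
-iT_\perp=2imQk_x\,B+X\sigma_y,\qquad -iT_\parallel=Y\sigma_x-2E_Bk_x\,C\sigma_z ,
\label{eq:breit}
\end{equation}
where
\begin{equation}
\begin{aligned}
B&=A_4-A_1/2m, & X&=w(2mA_1-tA_4)+2QE_Bk_zA_3,\\
C&=A_1+tA_2, & Y&=k_z(2mA_1-tA_4)+2QE_BwA_3 .
\end{aligned}
\end{equation}
These are combinations of the usual $t$-channel helicity amplitudes~\cite{JPAC}. Our main interest is the spin-independent amplitude $B$. It is the only one to which $d_8+d_9$, the contact term fitted in $\gamma p\to\pi^0p$, contributes. That contribution does not depend on $\nu$.

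We also need $B$ in the center of mass frame. Let $k_c,q_c$ be the momenta, $E_1,E_2$ the nucleon energies, $x=\cos\theta$ and $n^2=(E_1+m)(E_2+m)$. In terms of the amplitudes $\mathcal F_i$ of Ref.~\cite{CGLN},
\begin{equation}
\frac{T_\perp}{8\pi W}=-\sin\theta\,\mathcal F_2+i\sigma_y(\mathcal F_1-x\mathcal F_2).
\label{eq:cm}
\end{equation}
For this polarization $\sum_iA_iM_i=\gamma_5\slashed\epsilon\,(\beta-2mB\slashed k)$, with $\beta=k\cdot q\,A_3+2k\cdot P\,A_4$. Using $\slashed k u=(W\gamma^0-m)u$, one finds
\[
8\pi W\mathcal F_1=n[\beta-2m(W-m)B],\qquad
8\pi W\mathcal F_2=\frac{k_cq_c}{n}[\beta+2m(W+m)B].
\]
Eliminating $\beta$,
\begin{equation}
B=\frac{2\pi}{m}\left[\frac{n\,\mathcal F_2}{k_cq_c}-\frac{\mathcal F_1}{n}\right].
\label{eq:BF}
\end{equation}
Near threshold, $B\simeq4\pi P_3/k_cq_c$, where $P_3=2M_{1+}+M_{1-}$.

\medskip\noindent\textit{Unitarity.}
By time reversal invariance, the absorptive part of $T$ follows from the replacement $A_i\to\im A_i$. In the physical region, unitarity gives
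\begin{equation}
\mathrm{Abs}\,T/8\pi W=V(\hat q)^\dagger U .
\end{equation}
Here $U$ and $V(\hat q)$ are the transition operators from the nucleon spin space of the $\gamma N$ and $\pi N'$ states to all hadronic states of energy $W$. For a linearly polarized photon, forward scattering does not depend on the nucleon spin. The optical theorem therefore reads
\begin{equation}
U^\dagger U=\frac{k_c\sigma_\gamma}{4\pi},\qquad V^\dagger V=\frac{q_c\sigma_\pi}{4\pi},
\end{equation}
with $\sigma_\gamma$ and $\sigma_\pi$ the unpolarized total cross sections. Define
\begin{equation}
\bar\sigma=\sqrt{\sigma_\gamma\sigma_\pi\,q_c/k_c}\;\leq\sqrt{\sigma_\gamma\sigma_\pi}.
\end{equation}
The operator norm of $\mathrm{Abs}\,T$ is then at most $2Wk_c\bar\sigma=2mE\bar\sigma$. This norm is frame independent, so Eq.~(\ref{eq:breit}) yields
\begin{equation}
\begin{aligned}
(2mQk_x\,\im B)^2+(\im X)^2&\leq(2mE\bar\sigma)^2,\\
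(2E_Bk_x\,\im C)^2+(\im Y)^2&\leq(2mE\bar\sigma)^2 .
\end{aligned}
\label{eq:discs}
\end{equation}

The bound on $B$ degrades at small $Q$, but angular momentum provides a second one. The spin-independent part of $V(\hat q')^\dagger V(\hat q)$ is $G(\hat q'\cdot\hat q)$, where $G=\sum_\ell g_\ell P_\ell$ is the absorptive non-flip $\pi N'$ amplitude. Its coefficients satisfy $g_\ell\geq0$. Put
\begin{equation}
R^2=\frac{G'(1)}{q_c^2\,G(1)},
\end{equation}
which at high energy is the diffraction slope. Take $\hat q_\pm=(\pm\sin\theta,0,x)$ and $V_o=[V(\hat q_+)-V(\hat q_-)]/2$. By Eq.~(\ref{eq:cm}), $V_o^\dagger U=-\sin\theta\,\im\mathcal F_2$. The spin-flip terms cancel in $V_o^\dagger V_o$, and $|P_\ell'|\leq P_\ell'(1)$ on $[-1,1]$ gives
\begin{equation}
V_o^\dagger V_o=\tfrac12[G(1)-G(\cos2\theta)]\leq G'(1)\sin^2\theta .
\end{equation}
Applying the Schwarz inequality to $V_o^\dagger U$ and to $V^\dagger U$, we obtain
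\begin{equation}
|\im\mathcal F_2|\leq q_cR\,\frac{k_c\bar\sigma}{4\pi},\qquad
|\im(\mathcal F_1-x\mathcal F_2)|\leq\frac{k_c\bar\sigma}{4\pi}.
\label{eq:F2}
\end{equation}
The first inequality is sharp, since a single magnetic $P$ wave saturates it. We insert both in Eq.~(\ref{eq:BF}) and use $k_c<n$, together with the identity $(n-k_cq_cx/n)^2+(k_cq_c\sin\theta/n)^2=4E_B^2$. The result, valid at every angle, is
\begin{equation}
|\im B|\leq\bar\sigma\left(\frac{E_B}{m}R+\frac1{2m}\right).
\label{eq:ImB}
\end{equation}

\medskip\noindent\textit{The heavy states.}
We assume the usual analyticity at fixed $t$, with $A_i=o(\nu)$ at infinity. This is weaker than the unsubtracted relations commonly used. We split the cuts at $E_0=0.5$ GeV, that is at $W=1.35$ GeV or $\nu_0=E_0-\xi$. Each $f\in\{B,C,X,Y\}$ is then the sum of its pole terms, a subtraction polynomial, an integral over $|\nu'|<\nu_0$, and
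\begin{equation}
f_H(\nu,t)=\frac{\nu^N}{\pi}\int_{|\nu'|>\nu_0}\frac{\im f(\nu',t)\,d\nu'}{\nu'^N(\nu'-\nu)}=\sum_{j\geq N}f_j(t)\,\nu^j .
\label{eq:H}
\end{equation}
Here $N=1$ for $B,C$ and $N=2$ for $X,Y$. The left cut belongs to the crossed reaction. The function $f_H$ collects the higher resonances, the $\pi\Delta$ continuum and the Regge tail, and the $f_j$ are the contact terms they induce. Vector meson poles in $t$ affect only the subtraction polynomial.

We work in the \emph{fit window}, the physical region with $E\leq215$ MeV, and take $m=938$ MeV and $M=135$ MeV. There $Q^2\leq0.094$ GeV$^2$, $\xi\leq0.030$ GeV and $E_B\leq1.014\,m$. Write $E_Bk_x/m=(\nu^2-\nu_b^2)^{1/2}$, with $\nu_b=E_Bk_z/m$. Any $t$ in the window has $\nu_b\leq215\ \mathrm{MeV}-\xi$, so the whole path of Eq.~(\ref{eq:H}) is physical. Along that path,
\begin{equation}
\frac E\nu\leq\frac{E}{\sqrt{\nu^2-\nu_b^2}}\leq\kappa\equiv\frac{E_0}{\sqrt{\nu_0^2-\nu_b^2}}\leq1.16 .
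\end{equation}
Suppose that $\bar\sigma\leq\bar\sigma_0$ and $R\leq R_0$ above $E_0$, for the reaction and its crossed partner. Equations (\ref{eq:discs}) and (\ref{eq:ImB}) give $|\im B|\leq\Lambda$, where $\Lambda$ is either of
\begin{equation}
\Lambda_\sigma=\frac{\kappa E_B}{mQ}\,\bar\sigma_0,\qquad
\Lambda_R=\left(\frac{E_B}{m}R_0+\frac1{2m}\right)\bar\sigma_0 .
\label{eq:Lambda}
\end{equation}
Likewise $|\im C|\leq\kappa\bar\sigma_0$ and $|\im X|,|\im Y|\leq2m\kappa\bar\sigma_0|\nu|$. Integrating, we find for every $j\geq N$ and every charge channel
\begin{equation}
|B_j|\leq\frac{2\Lambda}{\pi j\nu_0^j},\quad
|C_j|\leq\frac{2\kappa\bar\sigma_0}{\pi j\nu_0^j},\quad
|X_j|,|Y_j|\leq\frac{4m\kappa\bar\sigma_0}{\pi(j-1)\nu_0^{j-1}} .
\label{eq:coeff}
\end{equation}

The rest of this section concerns $\gamma p\to\pi^0p$, for which $B$ is even in $\nu$. A dot denotes $\partial/\partial\nu^2$ at fixed $t$. Then
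\begin{equation}
|\dot B_H|=\frac1\pi\left|\int_{\nu_0^2}^\infty\frac{\im B\;d\nu'^2}{(\nu'^2-\nu^2)^2}\right|
\leq\frac{\Lambda}{\pi(\nu_0^2-\nu^2)} .
\label{eq:slope}
\end{equation}

\medskip\noindent\textit{The $\Delta$ term.}
The couplings used in Refs.~\cite{GN,GNlong} are
\begin{equation}
\begin{split}
\mathcal L={}&\frac{ih_A}{2Fm_\Delta}\bar NT^a\gamma^{\mu\nu\lambda}(\partial_\mu\Delta_\nu)\partial_\lambda\pi^a\\
&+\frac{3ieg_M}{2m(m+m_\Delta)}\bar NT^3(\partial_\mu\Delta_\nu)\tilde f^{\mu\nu}+\mathrm{h.c.},
\end{split}
\end{equation}
with $F$ the pion decay constant, $\tilde f^{\mu\nu}$ the dual field strength and $T^3T^{3\dagger}=2/3$. Both vertices are transverse to the $\Delta$ momentum, so only the spin-3/2 projector survives in the propagator. In the center of mass frame the direct graph is
\begin{equation}
T_s=\frac{\lambda\,s\,n}{m_\Delta^2-s}\left[(W+m_\Delta)\mathcal P-(W-m_\Delta)\frac{k_cq_c}{n^2}\,\vec\sigma\cdot\hat q\;\mathcal P\,\vec\sigma\cdot\hat k\right],
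\end{equation}
up to an irrelevant overall sign, where
\[
\mathcal P=\vec q\cdot(\vec k\times\vec\epsilon\,)-\tfrac13\,\vec\sigma\cdot\vec q\;\vec\sigma\cdot(\vec k\times\vec\epsilon\,),\qquad
\lambda=\frac{eg_Mh_A}{2Fmm_\Delta(m+m_\Delta)} .
\]
Written in the form of Eq.~(\ref{eq:cm}), the structure $\mathcal P$ has $(\mathcal F_1,\mathcal F_2)=k_cq_c(x,\frac23)$, while $\vec\sigma\cdot\hat q\,\mathcal P\,\vec\sigma\cdot\hat k$ has $k_cq_c(\frac23,x)$. With $k_cq_cx=E_1E_2-m^2+t/2$, Eq.~(\ref{eq:BF}) gives $B_s=\lambda\,\mathcal N(s)/[24m(m_\Delta^2-s)]$, where
\begin{equation}
\begin{split}
\mathcal N(s)={}&(20m^2-6t)s+4mm_\Delta(2s+2m^2-M^2)\\
&-(s+m^2)(s+m^2-M^2).
\end{split}
\end{equation}
Thus $B_s$ is a pole plus a polynomial linear in $s$. When the crossed graph is added, the polynomial depends only on $t$, since $s+u=2m^2+M^2-t$. Set $E_\Delta=(m_\Delta^2-m^2)/2m$ and $\nu_\Delta=E_\Delta-\xi$. The exact result is
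\begin{equation}
B_\Delta=\frac{Z\,\nu_\Delta}{\nu_\Delta^2-\nu^2}+(\text{a function of }t),\qquad Z=\frac{\lambda\,\mathcal N(m_\Delta^2)}{24m^2}.
\label{eq:BDelta}
\end{equation}
Dividing Eq.~(\ref{eq:slope}) by $\dot B_\Delta$, we arrive at
\begin{equation}
\frac{|\dot B_H|}{\dot B_\Delta}\leq\frac{\Lambda}{\pi Z}\frac{(\nu_\Delta^2-\nu^2)^2}{\nu_\Delta(\nu_0^2-\nu^2)}
\leq\frac{\Lambda}{\pi Z}\frac{(E_\Delta^2-E^2)^2}{E_\Delta(E_0^2-E^2)} .
\label{eq:ratio}
\end{equation}
In the last step, $\nu_\Delta-\nu$ and $\nu_0-\nu$ do not depend on $\xi$, while $(\nu_\Delta+\nu)/\nu_\Delta$ and $(\nu_\Delta+\nu)/(\nu_0+\nu)$ decrease with it.

\medskip\noindent\textit{The chiral loops.}
Let $B_\chi$ be the $\Delta$-less $\mathcal O(p^3)$ amplitude of Refs.~\cite{GN,GNlong}, with arbitrary LECs. Its loops have their own absorptive part above $E_0$, whose effect contact terms could cancel. We therefore have to bound this part as well. By the cutting rules it obeys Eq.~(\ref{eq:discs}), with the cross sections evaluated at lowest order.

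Put $g=g_Am/F$, $a=s-m^2$ and $z=a/m^2$. In each tree reaction let $y=1-(m^2-u)/a$, which lies between $0$ and $y_m=z/(1+z)$. For $\epsilon\cdot p=0$, the Born amplitudes of $\gamma p\to\pi^+n$ and $\gamma p\to\pi^0p$ are, up to phases, $\sqrt2J$ and $yJ/(1-y)$, where
\begin{equation}
J=eg\,\bar u'\gamma_5\left(\frac{\slashed\epsilon\slashed k}{a}+\frac{q\cdot\epsilon}{q\cdot k}\right)u .
\end{equation}
The spin average of $|J|^2$ is $e^2g^2[1-y-M^2(q\cdot\epsilon/q\cdot k)^2]\leq e^2g^2(1-y)$.

For $\pi N$ scattering let $b=a(1-y)$. The spin averaged square of $\bar u'(\mathcal A+\mathcal B\slashed q)u$ is
\[
(4m^2-t)\mathcal A^2+2m(a+b)\mathcal A\mathcal B+(ab+M^4)\mathcal B^2 .
\]
The tree amplitudes are~\cite{GSS} $\mathcal A^+=g^2/m$, $\mathcal A^-=0$ and
\begin{equation}
\mathcal B^+=-g^2\left(\frac1a+\frac1b\right),\qquad
\mathcal B^-=g^2\left(\frac1b-\frac1a-\frac{\eta}{m^2}\right),
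\end{equation}
with $\eta=(1-g_A^{-2})/2$. The squares for $\pi^0p\to\pi^0p$ and $\pi^0p\to\pi^+n$ are therefore
\begin{equation}
\begin{gathered}
g^4\left[zy-\frac{y^2}{1-y}-\frac{2M^2}{m^2}+M^4\Big(\frac1a+\frac1b\Big)^2\right],\\
2g^4\Big(1+\frac{M^4}{ab}\Big)(1-y)\Big(\frac{y}{1-y}-\eta z\Big)^2 .
\end{gathered}
\end{equation}
Above $E_0$ we have $a\geq0.938$ GeV$^2$ and $b\geq0.45$ GeV$^2$. The $M$-dependent terms of the first line then have a negative sum, and $M^4/ab<10^{-3}$. Integrating over $0\leq y\leq y_m$ with $|dt|=a\,dy$,
\begin{equation}
\sigma_\gamma^{\rm tree}\leq\frac{e^2g^2I_\gamma}{16\pi a},\qquad
\sigma_\pi^{\rm tree}\leq1.001\,\frac{a\,g^4I_\pi}{64\pi sq_c^2},
\end{equation}
where
\begin{equation}
\begin{aligned}
I_\gamma&=y_m(2-y_m)+L,\\
I_\pi&=\tfrac12(1-4\eta)zy_m^2+L+\eta^2z^2y_m(2-y_m),\\
L&=\int_0^{y_m}\frac{y^2dy}{1-y}=\int_0^z\frac{\zeta^2d\zeta}{(1+\zeta)^3}\leq\min\Big(\frac{4z}{27},\frac{2z^2}{27}\Big).
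\end{aligned}
\end{equation}
We take $g_A=1.27$, $F=92.42$ MeV and $e^2=4\pi/137$~\cite{GNlong}, so that $\eta=0.190$. Since $y_m^2\leq z/4$, it follows that $I_\gamma\leq1+4z/27$ and $I_\pi\leq0.141z^2$. Also $k_c/q_c\leq1.061$ above $E_0$. Hence
\begin{equation}
\bar\sigma^{\rm tree}\leq\frac{eg^3}{16\pi a}\Big(1.001\,\frac{k_c}{q_c}I_\gamma I_\pi\Big)^{1/2}\leq5.7\sqrt{1+\frac{4z}{27}}\ \mathrm{GeV}^{-2}.
\label{eq:tree}
\end{equation}
The normalized weight in Eq.~(\ref{eq:slope}) assigns to $\nu'>\nu_1$ the probability $(\nu_0^2-\nu^2)/(\nu_1^2-\nu^2)\leq\nu_0^2/\nu_1^2$. The mean of $\nu'$ is thus at most $2\nu_0$, and that of $z$ at most $4E_0/m$. By concavity of the square root, the loop integral above $E_0$ obeys Eq.~(\ref{eq:slope}) with $\Lambda_\sigma$ evaluated at $\bar\sigma_0=6.54$ GeV$^{-2}$. We may therefore use
\begin{equation}
\Lambda_{\rm loop}=61\ \mathrm{GeV}^{-3}\qquad\text{for }Q^2\geq0.016\ \mathrm{GeV}^2 .
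\end{equation}

It remains to check that the loops need no second subtraction. For $\vec\epsilon=\hat y$, each graph reduces to $\gamma_5\slashed\epsilon$ and $\gamma_5\slashed\epsilon\slashed k$ with no division by kinematic factors. The loop vertices contain no inverse power of $m$, and this channel has no pion pole. The loop part of $mB_\chi$ is thus $e/F^3$ times a finite sum of Feynman parameter integrals of
\[
K\,D^{-r}(s-m^2)^{-l}
\]
and their crossed partners. Here $r\leq2$, and a factor $\ln D$ may occur when $r=0$. The numerator $K$ is a polynomial of mass dimension $1+2r+2l$, so its degree in $\nu$ is at most $r+l$. The denominator $D$ is linear in $\nu$, and it is positive at $\nu=0$, which lies below all thresholds.

For imaginary $\nu$ we then have $|D|\geq D|_{\nu=0}$, and the terms with $r\leq1$ are $\mathcal O(\nu)$. The value $r=2$ occurs only in box graphs, where $|D|\to\infty$ for almost all parameters. Those terms are $o(\nu^2)$ by dominated convergence. The difference between $B_\chi$ and its once subtracted representation, which converges by Eq.~(\ref{eq:tree}), is thus an even polynomial that is $o(\nu^2)$. It is therefore constant in $\nu$. The tree graphs add only poles and constants.

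Now let $B$ be any amplitude that satisfies our assumptions and has the same nucleon pole and the same absorptive part below $E_0$ as $B_\chi$. We call it a \emph{$\Delta$-less completion}, because at low energy $B-B_\chi$ is a series of contact terms. Up to a function of $t$, this difference equals that of the two integrals above $E_0$. Consequently, for $Q^2\geq0.016$ GeV$^2$,
\begin{equation}
\frac{|\dot B-\dot B_\chi|}{\dot B_\Delta}\leq\frac{\Lambda+\Lambda_{\rm loop}}{\pi Z}\,\frac{(E_\Delta^2-E^2)^2}{E_\Delta(E_0^2-E^2)} .
\label{eq:completion}
\end{equation}

\section{Results and discussion}

For $0.5\leq E\leq300$ GeV we use the following ceilings, rounded upwards from the measured total cross sections~\cite{PDG,Gryniuk}:
\begin{equation}
\sigma_{\gamma N}\leq0.30\ \mathrm{mb},\qquad \sigma_{\pi^0N}\leq45\ \mathrm{mb},\qquad \sigma_{\pi^-p}\leq65\ \mathrm{mb}.
\end{equation}
Isospin symmetry gives $\sigma_{\pi^0N}=(\sigma_{\pi^+p}+\sigma_{\pi^-p})/2$ and $\sigma_{\pi^+n}=\sigma_{\pi^-p}$. For the $\pi^0N$ slope we adopt $R_0=3.5$ GeV$^{-1}$, or $R^2\leq12.25$ GeV$^{-2}$. For comparison, a pure $P$ wave at $E_0$ has $R^2=9.3$ GeV$^{-2}$, and $\pi p$ diffraction slopes are about 7--11 GeV$^{-2}$. We have not extracted $R$ from a partial wave solution, so we also give the bounds that do not use it.

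Above 300 GeV we let $\bar\sigma$ and $\bar\sigma R$ grow like $E^{1/2}$, much faster than the Froissart bound allows. This raises the integrals by less than 0.2\%. Including that effect, $\bar\sigma_0=9.46$ GeV$^{-2}$ for neutral pions and $11.4$ GeV$^{-2}$ for charged ones. In the neutral channel Eq.~(\ref{eq:Lambda}) allows us to take
\begin{equation}
\Lambda_\sigma=88\ \mathrm{GeV}^{-3}\ \ (Q^2\geq0.016\ \mathrm{GeV}^2),\qquad \Lambda_R=39\ \mathrm{GeV}^{-3}.
\end{equation}
The value $Q^2=0.016$ GeV$^2$ is essentially that at threshold. For the $\Delta$ we use $m_\Delta=1232$ MeV, $h_A=2.87$ and the fitted $g_M=2.90$~\cite{GN}. They give $E_\Delta=340.1$ MeV and $Z\geq11.09$ GeV$^{-2}$. The resulting bounds are listed in Table~\ref{tab:bounds}.

\begin{table}
\tbl{Upper bounds on the energy dependence of $B$ in $\gamma p\to\pi^0p$, as a fraction of that given by the $\Delta$, from Eqs.~(\ref{eq:ratio}) and (\ref{eq:completion}). The second row holds at all angles, the others for $-t\geq0.016$ GeV$^2$.}
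{\begin{tabular}{@{}llcccc@{}}\toprule
Contribution & Input & Threshold & 155 MeV & 185 MeV & 215 MeV\\
\colrule
Heavy states & $\sigma$ & 0.291 & 0.276 & 0.229 & 0.176\\
Heavy states & $\sigma,R$ & 0.129 & 0.123 & 0.102 & 0.078\\
\colrule
$\Delta$-less completion & $\sigma$ & 0.493 & 0.468 & 0.387 & 0.298\\
$\Delta$-less completion & $\sigma,R$ & 0.331 & 0.314 & 0.260 & 0.200\\
\botrule
\end{tabular}}
\label{tab:bounds}
\end{table}

The two models of Refs.~\cite{GN,GNlong} differ in $\dot B$ by $\dot B_\Delta$, apart from a small change of the nucleon pole residue through $d_{18}$. A substitute for the $\Delta$ would thus need an entry close to one. The first two rows show that all states above 1.35 GeV together reach at most 30\% of this, or 13\% if the slope ceiling is used, whatever their spins and couplings. The last two rows show that no $\Delta$-less completion closes even half of the gap, or one third with the slope ceiling. This holds with contact terms of arbitrarily high order.

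The shortfall grows with the chiral order. A term $\nu^{2j}$ in $B$ is of $\mathcal O(p^{2j+3})$. By Eqs.~(\ref{eq:coeff}) and (\ref{eq:BDelta}), the ratio of its heavy state coefficient to that of the $\Delta$ is at most
\begin{equation}
\frac{\Lambda_RE_\Delta}{\pi Zj}\Big(\frac{E_\Delta}{E_0}\Big)^{2j}\leq0.18,\ \ 0.041,\ \ 0.013
\end{equation}
at $\mathcal O(p^5)$, $\mathcal O(p^7)$ and $\mathcal O(p^9)$, respectively.

The same inequality limits the truncation error of a calculation that includes the $\Delta$. Integrating Eq.~(\ref{eq:slope}) with $\Lambda_R$, we find that $B_H$ changes by at most $1.3$ GeV$^{-3}$ between 155 and 215 MeV at any fixed $t$. Replacing all heavy states by a suitable energy independent term therefore costs at most $0.65$ GeV$^{-3}$. This is about 1.3\% of $B\approx50$ GeV$^{-3}$, and it requires no assumption about the size of the LECs.

Equation (\ref{eq:coeff}) covers the remaining amplitudes and channels. At the threshold value of $t$, where $\kappa=1.06$ and $\nu_0=0.491$ GeV, the neutral channels satisfy
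\begin{equation}
|C_2|\leq14\ \mathrm{GeV}^{-4},\qquad|X_3|\leq25\ \mathrm{GeV}^{-3},\qquad|Y_2|\leq25\ \mathrm{GeV}^{-2}.
\end{equation}
These bounds use only the total cross sections. For charged pions they are larger by a factor 1.21.

Two comparisons, which are not part of the derivation, confirm the scale of the $\Delta$ term. First, Eq.~(\ref{eq:BDelta}) gives $\dot B_\Delta=281$ GeV$^{-5}$ at $\nu=0$ and $t=M^2$. The dispersive coefficients in Table 4 of Ref.~\cite{PDT}, which also include the continuum, correspond to $eg_{\pi N}(2.23-0.32/2)/(2m^3M^2)\approx280$ GeV$^{-5}$ for $g_{\pi N}=13.4$. Second, the empirical fit of Ref.~\cite{Hornidge} makes $4\pi P_3/k_cq_c$ rise from 52.1 to 57.7 GeV$^{-3}$ between 155 and 180 MeV. Over that interval Eq.~(\ref{eq:slope}) with $\Lambda_R$ allows the heavy states only $0.47$ GeV$^{-3}$. This second comparison neglects recoil terms and relies on the Born $D$ waves assumed in that fit.

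Our results are statements about amplitudes at fixed $t$, and they do not translate directly into a value of $\chi^2$. They leave the subtraction functions free, and with them $d_8$ and $d_9$. Nor do they bound higher order corrections to the nonresonant cut below 1.35 GeV. Within these limits, they establish that most of the energy dependence attributed to the $\Delta$ in the chiral fits must come from states below 1.35 GeV, where the $\Delta(1232)$ is the only resonance.

\end{document}
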